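\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Generalised Payne inequality for polyharmonic boundary-value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

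\subjclass[2020]{35P15, 35J40, 42C05, 34M55}

\keywords{Payne's conjecture; Buckling problem; Polyharmonic operators; Orthogonal polynomials on the circle; Painlev\'{e} equations}

\begin{abstract}
We disprove the generalised Payne conjecture of Buoso and Freitas, which compares the eigenvalues of polyharmonic Dirichlet problems of consecutive orders, and determine the indices at which it is valid in the plane. At every odd index it holds for all orders and all bounded domains. At every even index it fails, for all sufficiently large orders, on ellipses close to a disc.
\end{abstract}

\maketitle

\section{Introduction}

Inequalities between the spectra of different boundary-value problems on one domain are a classical subject in the theory of vibrations and elastic stability. When the two eigenvalues carry the same index, such an inequality is usually a direct consequence of the min-max principle. A shift of the index is more delicate, since it calls for a trial function that the comparison of quadratic forms does not supply. A well-known problem of this kind concerns the Dirichlet eigenvalues $\lambda_k$ of the Laplacian and the buckling eigenvalues $\Lambda_k$ of a clamped plate. (The latter are also the positive eigenvalues of the Kre\u\i n extension of the minimal Laplacian, see \cite{AGMST}.) In 1955 Payne \cite{Payne} conjectured that every bounded planar domain satisfies
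\begin{equation}
\label{eq:payne}
\lambda_{k+1}\le\Lambda_k,\qquad k\in\nats.
\end{equation}

Payne treated the case $k=1,$ and a gap in his argument was closed by Friedlander \cite{Friedlander}. Recently Levitin and Polterovich \cite{LP} established \eqref{eq:payne} for all odd $k,$ while the case of even $k$ remains open.\footnote{Our description of \cite{LP} follows \cite[Section 1]{BL}, where it is also recorded that an earlier proposed proof for all indices has been withdrawn.} The inequality is false at even indices on an interval \cite{BLPS}, and Buoso and Lotoreichik \cite{BL} have shown that it fails on thin flat and hyperbolic cylinders and on hemispheres. None of these examples is a domain in a Euclidean space of dimension at least two.

The membrane and buckling problems belong to the family
\begin{equation}
\label{eq:bvp}
(-\Delta)^mu=\lambda(-\Delta)^{m-t}u,\qquad u\in H^m_0(\Omega),\qquad 1\le t\le m,
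\end{equation}
whose eigenvalues we denote by $\lambda_k^{(m,t)},$ so that $\lambda_k=\lambda_k^{(1,1)}$ and $\Lambda_k=\lambda_k^{(2,1)}.$ In their study of this family, Buoso and Freitas \cite[Section 4]{BF} extended Payne's inequality for the first eigenvalue to higher orders. They also conjectured a ``generalised Payne buckling inequality'' for all indices, namely
\begin{equation}
\label{eq:conjecture}
\lambda_{k+1}^{(m,t)}\le\lambda_k^{(m+1,t)},\qquad k\in\nats.
\end{equation}

In the present paper we show that \eqref{eq:conjecture} is false, even for strictly convex planar domains with analytic boundary. More precisely, for given $k$ and $t,$ the inequality \eqref{eq:conjecture} holds for all orders $m\ge t$ and all bounded planar domains \emph{if and only if $k$ is odd}. If $k$ is even, it is violated for every sufficiently large $m$ by an ellipse whose axes are in the ratio $1+O(1/m).$ It cannot be restored by replacing $m+1$ with $m+p$ for any fixed $p.$ Our counterexamples require large $m,$ and they do not decide the original inequality \eqref{eq:payne} at even indices.

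The argument rests on an exact model of the problem on an ellipse, in which the radial and angular Fourier variables are linked through the degree of an orthogonal polynomial on the circle. As the order grows, the weight of orthogonality tends to that of the Gross--Witten model \cite{GW}. The associated recurrence coefficients solve a discrete Painlev\'{e} equation \cite{PS}, and their scaling limit is known to be the Hastings--McLeod function \cite{HM,BDJ}. We find that the low eigenvalues are then governed by two copies of one Schr\"{o}dinger operator on the line. They therefore form pairs, and the gaps between consecutive pairs can be made much wider than the displacement caused by raising the order by one.

The paper is arranged as follows. In Section \ref{sec:setup} we compare the problems \eqref{eq:bvp} for different $t$ and prove \eqref{eq:conjecture} for odd indices. The model for an ellipse is constructed in Section \ref{sec:model}, and in Section \ref{sec:limit} we pass to its limit as $m\to\infty,$ which is an operator on the circle. In Section \ref{sec:jacobi} we write this operator in terms of Jacobi matrices and estimate their entries, and in Section \ref{sec:gaps} we locate the gaps in its spectrum. The main results, Theorem \ref{thm:main} and Corollary \ref{cor:main}, are derived in Section \ref{sec:application}.

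\section{Polyharmonic problems and the case of odd indices}
\label{sec:setup}

Let $\Omega\subset\reals^2$ be a bounded nonempty open set. Functions in $H^m_0(\Omega)$ are complex-valued and are extended by zero, and $\widehat u$ denotes the unitary Fourier transform of $u.$ The eigenvalues of \eqref{eq:bvp}, counted with multiplicity, are
\begin{equation}
\label{eq:minmax}
\lambda_k^{(m,t)}(\Omega)=\min_{\substack{E\subset H^m_0(\Omega)\\ \dim E=k}}\ \max_{u\in E\setminus\{0\}}
\frac{\int_{\reals^2}|\xi|^{2m}|\widehat u|^2\,d\xi}{\int_{\reals^2}|\xi|^{2(m-t)}|\widehat u|^2\,d\xi}.
\end{equation}
We abbreviate $\lambda_k^{(m)}:=\lambda_k^{(m,1)}.$ For $\kappa>0,$ consider the form
\[
\mathfrak{q}^{m,t}_\kappa[u,v]:=\int_{\reals^2}|\xi|^{2(m-t)}\bigl(|\xi|^{2t}-\kappa^{2t}\bigr)\widehat u\,\overline{\widehat v}\,d\xi,\qquad u,v\in H^m_0(\Omega).
\]
By \eqref{eq:minmax}, one has $\lambda_k^{(m,t)}<\kappa^{2t}$ if and only if $\mathfrak{q}^{m,t}_\kappa$ is negative definite on some $k$-dimensional subspace. This subspace can be taken to be the span of $k$ real-valued eigenfunctions.

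The following comparison, of the type studied in \cite{BF}, will reduce the search for counterexamples to the case $t=1.$

\begin{lemma}
\label{lem:comparison}
For all $k\in\nats$ and $1\le t\le m,$ one has
\begin{equation}
\label{eq:comparison}
\bigl(\lambda_k^{(m-t+1)}\bigr)^t\le\lambda_k^{(m,t)}\le\bigl(\lambda_k^{(m)}\bigr)^t.
\end{equation}
In particular, $\lambda_k^{(m)}$ is nondecreasing in $m.$
\end{lemma}

\begin{proof}
For $s\ge0,$ the expression $s^i(s-1)$ is nondecreasing in $i=0,1,\dots.$ Summing over $m-t\le i\le m-1$ gives
\[
t\,s^{m-t}(s-1)\le s^{m-t}(s^t-1)\le t\,s^{m-1}(s-1).
\]
Set $s=|\xi|^2/\kappa^2.$ If $\mathfrak{q}^{m,1}_\kappa$ is negative definite on a subspace of $H^m_0(\Omega),$ then so is $\mathfrak{q}^{m,t}_\kappa.$ If the latter form is negative definite on a subspace, then so is $\mathfrak{q}^{m-t+1,1}_\kappa.$ As $H^m_0(\Omega)\subset H^{m-t+1}_0(\Omega),$ this proves \eqref{eq:comparison}. The last claim follows by taking $t=2.$
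\end{proof}

For $m=t=1,$ the next statement is the theorem of Levitin and Polterovich \cite{LP}.

\begin{proposition}
\label{prop:odd}
If $k$ is odd, then \eqref{eq:conjecture} holds for all $1\le t\le m.$
\end{proposition}

\begin{proof}
Fix $\kappa>0$ with $\kappa^{2t}>\lambda_k^{(m+1,t)},$ and write $\mathfrak{q}:=\mathfrak{q}^{m,t}_\kappa.$ Choose linearly independent real-valued functions $u_1,\dots,u_k\in H^{m+1}_0(\Omega)$ such that $\mathfrak{q}^{m+1,t}_\kappa$ is negative definite on their complex span $E.$ The operator $D:=\partial_1+\I\partial_2$ maps $E$ into $H^m_0(\Omega).$ Since $(|\xi|^2-\kappa^2)(|\xi|^{2t}-\kappa^{2t})\ge0,$ we have
\begin{equation}
\label{eq:negative}
\kappa^2\mathfrak{q}[u,u]\le\mathfrak{q}^{m+1,t}_\kappa[u,u]=\mathfrak{q}[Du,Du]<0,\qquad u\in E\setminus\{0\}.
\end{equation}
Furthermore, $\overline{\widehat u_l(\xi)}=\widehat u_l(-\xi),$ and the change of variable $\xi\mapsto-\xi$ shows that the matrix $(\mathfrak{q}[Du_i,u_l])_{i,l=1}^k$ is skew-symmetric. Its size is odd, so it is singular. Hence there is $u\in E\setminus\{0\}$ such that $\mathfrak{q}[Du,v]=0$ for all $v\in E.$ By \eqref{eq:negative}, the vector $Du$ does not belong to $E,$ and $\mathfrak{q}$ is negative definite on $E+\Span\{Du\}.$ Thus $\lambda_{k+1}^{(m,t)}<\kappa^{2t},$ and it remains to let $\kappa^{2t}$ decrease to $\lambda_k^{(m+1,t)}.$
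\end{proof}

\section{A functional model for the problem on an ellipse}
\label{sec:model}

In this section $t=1$ and $m=n+1,$ where $n\ge0.$ For $0\le\varepsilon<1,$ consider the ellipse
\[
\Omega_\varepsilon:=\bigl\{x\in\reals^2:\ (1-\varepsilon)x_1^2+(1+\varepsilon)x_2^2<1\bigr\},
\]
and let $\disc:=\Omega_0$ be the unit disc. The substitution $u(x)=U(\sqrt{1-\varepsilon}\,x_1,\sqrt{1+\varepsilon}\,x_2)$ identifies $H^{n+1}_0(\Omega_\varepsilon)$ with $H^{n+1}_0(\disc).$ If $(\rho,\theta)$ are the polar coordinates of the argument of $\widehat U,$ it replaces $|\xi|^2$ in \eqref{eq:minmax} by $\rho^2(1-\varepsilon\cos2\theta).$ Therefore $\lambda_k^{(n+1)}(\Omega_\varepsilon)$ are the min-max values of the quotient
\begin{equation}
\label{eq:quotient}
\frac{\inner{(1-\varepsilon\cos2\theta)\rho f}{\rho f}}{\norm{f}^2},\qquad
f\in\cV_n:=\bigl\{\rho^n\widehat U:\ U\in H^{n+1}_0(\disc)\bigr\},
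\end{equation}
where the inner product is that of
\begin{equation}
\label{eq:space}
L^2(\reals_+,\rho\,d\rho)\otimes L^2(W),\qquad L^2(W):=L^2\bigl(\reals/2\pi\mathbb{Z},W\,d\theta\bigr),\qquad W=(1-\varepsilon\cos2\theta)^n.
\end{equation}
We equip $\cV_n$ with the norm $\norm{\rho f},$ which is equivalent to the norm of $U$ in $H^{n+1}_0(\disc).$

\begin{definition}
For an integer $\nu\ge0,$ let $\cR_\nu$ be the set of functions $\phi$ on $\reals_+$ such that $\phi(\rho)\e^{\I\nu\theta}$ is the Fourier transform of an element of $H^1_0(\disc).$
\end{definition}

The Fourier transform commutes with rotations. Hence the form $\norm{\rho\phi}^2$ on $\cR_\nu,$ taken relative to the norm of $L^2(\reals_+,\rho\,d\rho),$ represents the part of the Dirichlet Laplacian on $\disc$ with angular momentum $\nu.$ Its eigenvalues are $j_{\nu,1}^2<j_{\nu,2}^2<\dots,$ where $j_{\nu,i}$ are the positive zeros of the Bessel function $J_\nu.$

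\begin{lemma}
\label{lem:radial}
For $l\in\mathbb{Z},$ one has $\phi(\rho)\e^{\I l\theta}\in\cV_n$ if and only if $\phi\in\cR_{n+|l|}.$ Moreover, $\cR_{\nu+2}\subset\cR_\nu$ for all $\nu\ge0.$
\end{lemma}

\begin{proof}
By reflection in the first coordinate axis, we may assume that $l\ge0.$ If $\phi\e^{\I l\theta}=\rho^n\widehat U$ with $U\in H^{n+1}_0(\disc),$ then the function $D^nU\in H^1_0(\disc)$ has Fourier transform $\I^n\phi\e^{\I(n+l)\theta},$ so $\phi\in\cR_{n+l}.$

Conversely, suppose that $\widehat v=\phi\e^{\I(n+l)\theta}$ with $v\in H^1_0(\disc).$ The function $\widehat v$ is entire. In the variables $\zeta_\pm:=\xi_1\pm\I\xi_2,$ its Taylor series contains only the monomials $\zeta_+^{n+l}(\zeta_+\zeta_-)^i,$ $i\ge0,$ and hence $\widehat v/\zeta_+^n$ is entire. We now use the following fact \cite[Theorem 7.3.2]{Hormander}: if $v$ has compact support and the quotient of $\widehat v$ by a polynomial is entire, then this quotient is the Fourier transform of a distribution supported in the convex hull of the support of $v.$ Thus $\widehat v/\zeta_+^n=\widehat U,$ where $U$ is supported in $\overline{\disc}.$ Since $\widehat U$ is locally bounded and $\rho^{n+1}\widehat U\in L^2(\reals^2),$ we have $U\in H^{n+1}(\reals^2),$ and therefore $U\in H^{n+1}_0(\disc).$ By construction, $\rho^n\widehat U=\phi\e^{\I l\theta}.$

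Finally, let $\phi\in\cR_{\nu+2}.$ By the above, $\phi\e^{\I(\nu+1)\theta}=\rho\widehat U$ for some $U\in H^2_0(\disc).$ The Fourier transform of $(\partial_1-\I\partial_2)U\in H^1_0(\disc)$ is $\I\phi\e^{\I\nu\theta},$ so $\phi\in\cR_\nu.$
\end{proof}

The harmonics $\e^{\I l\theta}$ are not orthogonal in $L^2(W).$ The inclusions in Lemma \ref{lem:radial} allow us to orthogonalise them without changing the radial spaces. For any positive continuous $\pi$-periodic weight $W$ and $j\ge0,$ set
\[
\cP_j:=\Span\bigl\{\e^{\I l\theta}:\ |l|\le j,\ l\equiv j\ ({\rm mod}\ 2)\bigr\},\qquad \cH_j(W):=\cP_j\ominus\cP_{j-2},
\]
where $\cP_{-1}=\cP_{-2}=\{0\}$ and the complement is taken in $L^2(W).$ Due to the periodicity of $W,$ the spaces $\cP_j$ with indices of different parity are orthogonal. Hence $L^2(W)=\bigoplus_{j\ge0}\cH_j(W).$

\begin{theorem}
\label{thm:model}
One has
\begin{equation}
\label{eq:model}
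\cV_n=\bigoplus_{j\ge0}\cR_{n+j}\otimes\cH_j(W),
\end{equation}
where the sum is orthogonal with respect to both $\norm{f}$ and $\norm{\rho f}.$
\end{theorem}

\begin{proof}
The angular Fourier series of an element of $H^{n+1}_0(\disc)$ converges in that space. By Lemma \ref{lem:radial}, the space $\cV_n$ is therefore the closure of the algebraic sum
\[
\sum_{l\in\mathbb{Z}}\cR_{n+|l|}\otimes\e^{\I l\theta}=\sum_{j\ge0}\cR_{n+j}\otimes\cP_j=\sum_{j\ge0}\cR_{n+j}\otimes\cH_j(W).
\]
Both equalities follow from $\cR_{\nu+2}\subset\cR_\nu,$ where in the second one we also use $\cP_j=\cH_j(W)\oplus\cH_{j-2}(W)\oplus\cdots.$ The summands on the right are orthogonal because their angular factors are.
\end{proof}

\section{The limit of the model for large orders}
\label{sec:limit}

We now fix $b>0$ and let $n\to\infty,$ with $\varepsilon=\varepsilon_n$ such that $n\varepsilon_n\to2b.$ The weights $W^{(n)}:=(1-\varepsilon_n\cos2\theta)^n$ in \eqref{eq:space} then converge uniformly to
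\[
W_b:=\e^{-2b\cos2\theta}.
\]

\begin{definition}
Let $N$ be the self-adjoint operator in $L^2(W_b)$ that acts on $\cH_j(W_b)$ as multiplication by $j,$ and set
\[
H_b:=N-b\cos2\theta.
\]
The operator $H_b$ has compact resolvent. Its eigenvalues, counted with multiplicity, are denoted by $E_1(b)\le E_2(b)\le\dots.$
\end{definition}

We recall \cite[Section 10.21]{DLMF} that $j_{\nu,i}$ increases with $\nu,$ and that $j_{\nu,i}=\nu+c_i\nu^{1/3}+O(\nu^{-1/3})$ as $\nu\to\infty,$ $i=1,2,$ where $0<c_1<c_2.$ In particular, for each fixed $l\in\mathbb{Z},$
\begin{equation}
\label{eq:bessel}
\frac{j_{n,1}}{n}\to1,\qquad \frac{j_{n+l,1}^2-j_{n,1}^2}{2n}\to l,\qquad \frac{j_{n,2}^2-j_{n,1}^2}{2n}\to\infty,\qquad n\to\infty.
\end{equation}
Let $\psi_{n,l}\in\cR_{n+l},$ $l\ge0,$ be a normalised eigenvector corresponding to $j_{n+l,1}^2.$ Writing $\sigma(l)\in\{0,1\}$ for the parity of $l,$ we choose the phases so that $\inner{\psi_{n,l}}{\psi_{n,\sigma(l)}}\ge0.$

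\begin{lemma}
\label{lem:concentration}
For each fixed $l\ge0,$ one has $\norm{\psi_{n,l}-\psi_{n,\sigma(l)}}\to0$ as $n\to\infty.$ Moreover, for $n\ge1,$
\begin{equation}
\label{eq:concentration}
\norm{(\rho-n)f}^2\le\norm{\rho f}^2-n^2\norm{f}^2\qquad\forall f\in\cV_n.
\end{equation}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(l).$ By Lemma \ref{lem:radial}, one has $\psi_{n,l}\in\cR_{n+\sigma}.$ Expanding this vector in the eigenvectors of the form on $\cR_{n+\sigma},$ we obtain
\[
1-\inner{\psi_{n,l}}{\psi_{n,\sigma}}^2\le\frac{j_{n+l,1}^2-j_{n+\sigma,1}^2}{j_{n+\sigma,2}^2-j_{n+\sigma,1}^2},
\]
and the right-hand side tends to zero by \eqref{eq:bessel}.

In view of \eqref{eq:model}, it suffices to prove \eqref{eq:concentration} for $\phi\in\cR_\nu,$ $\nu\ge n,$ in place of $f.$ If $\widehat v=\phi\e^{\I\nu\theta}$ with $v\in H^1_0(\disc),$ then
\[
\nu^2\int_{\reals^2}\frac{|\widehat v|^2}{\rho^2}\le\int_{\reals^2}|\nabla\widehat v|^2=\int_{\disc}|x|^2|v|^2\le\int_{\reals^2}|\widehat v|^2.
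\]
Thus $n\norm{\phi/\rho}\le\norm{\phi}.$ Since $|\rho-n|\le|\rho-n^2/\rho|,$ it follows that
\[
\norm{(\rho-n)\phi}^2\le\norm{\rho\phi}^2-2n^2\norm{\phi}^2+n^4\norm{\phi/\rho}^2\le\norm{\rho\phi}^2-n^2\norm{\phi}^2.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:limit}
If $n\varepsilon_n\to2b,$ then for each fixed $k$
\[
\lambda_k^{(n+1)}(\Omega_{\varepsilon_n})=j_{n,1}^2+2nE_k(b)+o(n),\qquad n\to\infty.
\]
\end{theorem}

\begin{proof}
Introduce the following forms on $\cV_n$:
\[
\mathfrak{a}_n[f]:=\frac{\norm{\rho f}^2-j_{n,1}^2\norm{f}^2}{2n},\qquad
\mathfrak{m}_n[f]:=\mathfrak{a}_n[f]-\frac{\varepsilon_n}{2n}\inner{\cos2\theta\,\rho f}{\rho f}.
\]
By Theorem \ref{thm:model}, the form $\mathfrak{a}_n$ is nonnegative. By \eqref{eq:quotient}, the number $\mu_n:=(\lambda_k^{(n+1)}(\Omega_{\varepsilon_n})-j_{n,1}^2)/(2n)$ is the $k$-th min-max value of $\mathfrak{m}_n,$ and we must show that $\mu_n\to E_k(b).$

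Consider unit vectors $f\in\cV_n.$ If $\mathfrak{m}_n[f]\le C,$ then $(1-\varepsilon_n)\norm{\rho f}^2\le j_{n,1}^2+2Cn,$ so $\mathfrak{a}_n[f]$ is bounded independently of $n.$ If $\mathfrak{a}_n[f]\le C,$ then \eqref{eq:bessel} and \eqref{eq:concentration} give $\norm{(\rho/n-1)f}=o(1).$ Hence, uniformly over such $f,$
\begin{equation}
\label{eq:frozen}
\mathfrak{m}_n[f]=\mathfrak{a}_n[f]-b\inner{\cos2\theta\,f}{f}+o(1).
\end{equation}

Fix $J\in\nats,$ and let $\cT_J$ be the space of trigonometric polynomials of degree at most $J.$ For $g\in\cT_J,$ denote by $g_l^{(n)}$ its orthogonal projection in $L^2(W^{(n)})$ onto $\cH_l(W^{(n)}),$ and set
\[
I_ng:=\sum_{l=0}^J\psi_{n,l}\otimes g_l^{(n)}\in\cV_n.
\]
These projections are obtained by the Gram--Schmidt process in a fixed finite-dimensional space, so they converge to the corresponding projections for the weight $W_b.$ By Lemma \ref{lem:concentration},
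\[
I_ng=\psi_{n,0}\otimes g^{\rm ev}+\psi_{n,1}\otimes g^{\rm odd}+o(1),
\]
where $g^{\rm ev}$ and $g^{\rm odd}$ collect the harmonics of $g$ of even and odd degree, respectively. Multiplication by $\cos2\theta$ preserves these two mutually orthogonal classes. Together with \eqref{eq:bessel}, this yields
\begin{equation}
\label{eq:embedding}
\norm{I_ng}^2\to\norm{g}^2,\qquad \mathfrak{a}_n[I_ng]\to\inner{Ng}{g},\qquad
\inner{\cos2\theta\,I_ng}{I_ng}\to\inner{\cos2\theta\,g}{g},
\end{equation}
uniformly on bounded subsets of $\cT_J,$ where the limits are computed in $L^2(W_b).$

By \eqref{eq:frozen} and \eqref{eq:embedding}, $\limsup\mu_n$ does not exceed the $k$-th min-max value of $H_b$ on $\cT_J,$ for large $J.$ Trigonometric polynomials form a core of $H_b,$ so $\limsup\mu_n\le E_k(b).$ Using \eqref{eq:frozen} and $\mathfrak{a}_n\ge0,$ we see that $\mu_n$ is also bounded below.

For the opposite inequality, let $F_n\subset\cV_n$ be a $k$-dimensional subspace on which $\mathfrak{m}_n[f]\le\mu_n\norm{f}^2.$ Write a unit vector $f\in F_n$ as $f=I_ng+f',$ where $f'\perp I_n\cT_J.$ By Theorem \ref{thm:model}, the space $I_n\cT_J$ is spanned by eigenvectors of $\mathfrak{a}_n,$ and all the remaining eigenvalues are at least
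\[
\bigl(\min\{j_{n+J+1,1}^2,\,j_{n,2}^2\}-j_{n,1}^2\bigr)/(2n).
\]
For large $n$ this quantity exceeds $J,$ and therefore
\[
\mathfrak{a}_n[I_ng]+J\norm{f'}^2\le\mathfrak{a}_n[f]\le C,
\]
with $C$ independent of $J.$ If $J>C,$ the linear map $f\mapsto g$ is thus injective on $F_n.$ Moreover, \eqref{eq:frozen} and \eqref{eq:embedding} give
\[
\inner{H_bg}{g}\le\mu_n+O(J^{-1/2})+o(1),\qquad \norm{g}^2=1+O(J^{-1})+o(1).
\]
The min-max principle implies $E_k(b)\le\liminf\mu_n+O(J^{-1/2}),$ and we let $J\to\infty.$
\end{proof}

\section{Jacobi form of the limit operator}
\label{sec:jacobi}

Put $z=\e^{2\I\theta},$ so that $W_b=\e^{-b(z+1/z)}.$ Let $\Phi_j$ be the monic polynomial in $z$ of degree $j$ that is orthogonal in $L^2(W_b)$ to all polynomials of lower degree. Its coefficients are real. Set
\[
\Phi_j^*(z):=z^j\Phi_j(1/z),\qquad a_j:=\Phi_j(0),\qquad h_j:=\norm{\Phi_j}^2=\norm{\Phi_j^*}^2.
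\]
Then $a_0=1,$ the polynomial $\Phi_j^*$ is orthogonal to $z,\dots,z^j,$ and $\inner{\Phi_j}{\Phi_j^*}=a_jh_j.$ The Szeg\H{o} recursion \cite[Section 1.5]{Simon} states that
\begin{equation}
\label{eq:szego}
\Phi_{j+1}=z\Phi_j+a_{j+1}\Phi_j^*,\qquad h_{j+1}=(1-a_{j+1}^2)h_j.
\end{equation}
As $h_j\ge2\pi\min W_b>0,$ it follows that $|a_j|<1$ for $j\ge1$ and that $a_j\to0$ as $j\to\infty.$ We put $a_j:=1$ for $j<0$ and define
\[
\alpha_j:=\sqrt{(1+a_j)(1+a_{j+1})},\qquad \beta_j:=\sqrt{(1-a_j)(1-a_{j+1})},
\]
so that $\beta_j=0$ for $j\le0.$

\begin{lemma}
\label{lem:basis}
The functions
\[
C_j:=\frac{\e^{-\I j\theta}(\Phi_j+\Phi_j^*)}{\sqrt{2h_j(1+a_j)}},\quad j\ge0,\qquad\qquad
S_j:=\frac{\e^{-\I j\theta}(\Phi_j-\Phi_j^*)}{\I\sqrt{2h_j(1-a_j)}},\quad j\ge1,
\]
belong to $\cH_j(W_b)$ and form an orthonormal basis of $L^2(W_b).$ With $S_{-1}=S_0:=0,$ they satisfy
\begin{equation}
\label{eq:recurrence}
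2\sin\theta\,C_j=\alpha_jS_{j+1}-\beta_{j-1}S_{j-1},\quad j\ge0,\qquad\qquad
2\sin\theta\,S_j=\alpha_{j-1}C_{j-1}-\beta_jC_{j+1},\quad j\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cP_{j-2}=\e^{-\I j\theta}\Span\{z,\dots,z^{j-1}\},$ both functions are unit vectors in $\cH_j(W_b).$ They are real-valued, with $C_j$ even and $S_j$ odd in $\theta,$ and the first claim follows by counting dimensions.

Multiplication by $2\sin\theta$ is symmetric, maps $\cP_j$ into $\cP_{j+1},$ and interchanges even and odd functions. Hence it couples $C_j$ only to $S_{j\pm1},$ and $S_j$ only to $C_{j\pm1}.$ The coefficients of $\e^{\I j\theta}$ in $C_j$ and $S_j$ are $\sqrt{(1+a_j)/(2h_j)}$ and $-\I\sqrt{(1-a_j)/(2h_j)},$ respectively. Comparing the coefficients of $\e^{\I(j+1)\theta}$ and using \eqref{eq:szego}, we find $\inner{2\sin\theta\,C_j}{S_{j+1}}=\alpha_j$ and $\inner{2\sin\theta\,S_j}{C_{j+1}}=-\beta_j.$ The other two coefficients in \eqref{eq:recurrence} follow by symmetry.
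\end{proof}

The next lemma collects known properties of the sequence $a_j,$ including the discrete Painlev\'{e} equation of Periwal and Shevitz \cite{PS}. We give a proof in our normalisation. Henceforth $\Delta a_j:=a_{j+1}-2a_j+a_{j-1}.$

\begin{lemma}
\label{lem:string}
One has $1=a_0\ge a_1\ge a_2\ge\dots>0,$ and for $j\ge1$
\begin{equation}
\label{eq:string}
a_{j+1}+a_{j-1}=\frac{j\,a_j}{b(1-a_j^2)},\qquad\text{that is,}\qquad
\Delta a_j=2a_j\,\frac{a_j^2-1+j/(2b)}{1-a_j^2}.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $z^{-j}\Phi_j^2W_b=\Phi_j\overline{\Phi_j^*}\,W_b$ with respect to $\theta$ has zero integral, which means that
\[
2\inner{z\Phi_j'}{\Phi_j^*}-j\inner{\Phi_j}{\Phi_j^*}-b\inner{z\Phi_j}{\Phi_j^*}+b\inner{\Phi_j}{z\Phi_j^*}=0.
\]
The first three inner products equal $0,$ $a_jh_j,$ and $-a_{j+1}h_j,$ respectively. By \eqref{eq:szego}, one has $\Phi_j^*=a_j\Phi_j+(1-a_j^2)\Phi_{j-1}^*,$ so the fourth equals $\bigl((1-a_j^2)a_{j-1}-a_j^2a_{j+1}\bigr)h_j.$ This gives \eqref{eq:string}.

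Let $\gamma_l$ be the Laurent coefficients of $\e^{b(z+1/z)}.$ The moments of $W_b$ are $2\pi(-1)^l\gamma_l,$ and Cramer's rule yields
\[
a_j=\det(\gamma_{i-l+1})_{i,l=1}^j\big/\det(\gamma_{i-l})_{i,l=1}^j.
\]
Now $\e^{b(z+1/z)}$ is the limit of $(1+bz/M)^M(1+b/(Mz))^M$ as $M\to\infty.$ The doubly infinite Toeplitz matrix of each factor is bidiagonal with nonnegative entries, so all its minors are nonnegative. By the Cauchy--Binet formula the same is true of $(\gamma_{i-l}),$ whence $a_j\ge0.$ If $a_j=0,$ then \eqref{eq:string} forces $a_{j-1}=0,$ and eventually $a_0=0.$ Thus $a_j>0.$

Finally, set $r_j:=a_{j+1}/a_j.$ By \eqref{eq:string}, the sequence $a_j$ is convex for $j\ge2b.$ As it tends to zero, we have $r_j\le1$ for these $j,$ and also $r_0<1.$ If $\sup r_j>1,$ the supremum is therefore attained at some $j\ge1.$ For this $j,$
\[
\frac{j+1}{b(1-a_{j+1}^2)}=r_{j+1}+\frac1{r_j}\le r_j+\frac1{r_{j-1}}=\frac{j}{b(1-a_j^2)},
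\]
which is impossible since $a_{j+1}>a_j.$
\end{proof}

We will need bounds on $a_j$ and on its differences that are uniform in the range $j<2b.$ From now on $b\ge8$ is an integer, and $C$ denotes absolute constants. For $0\le j<2b,$ put
\[
y_j:=2b-j,\qquad \tau_j:=\sqrt{y_j/(2b)}.
\]
In this notation,
\begin{equation}
\label{eq:string-tau}
\Delta a_j=2a_j\,\frac{a_j^2-\tau_j^2}{1-a_j^2},\qquad (\tau_jy_j)^2=\frac{y_j^3}{2b},\qquad 1\le j<2b.
\end{equation}

\begin{lemma}
\label{lem:barriers}
The following estimates hold:
\begin{align}
-11/y_j\le a_j-\tau_j&\le2/y_j, &&0\le j<2b,\label{eq:barriers}\\[0.2em]
0\le a_{j-1}-a_j&\le C\tau_j/y_j, &&j\ge1,\quad y_j\ge5b^{1/3}.\label{eq:gradient}
\end{align}
\end{lemma}

\begin{proof}
For $j\ge1$ with $y_j\ge2,$ one has $-\tau_j/y_j^2\le\Delta\tau_j\le0$ and $\Delta(1/y_j)=2/(y_j^3-y_j)\le3/y_j^3.$

The sequence $a_j-\tau_j-2/y_j$ is negative at $j=0$ and at $j=2b-1.$ At a positive maximum we would have $\Delta a_j\le6/y_j^3,$ whereas \eqref{eq:string-tau} gives $\Delta a_j\ge2(2/y_j)^3.$ This proves the upper bound in \eqref{eq:barriers}.

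Next, we claim that
\begin{equation}
\label{eq:half}
a_i\ge\tau_i/2\qquad\text{if}\quad y_i\ge5b^{1/3}.
\end{equation}
Let $L:=\lfloor y_i/2\rfloor\ge y_i/3,$ and set $u_j:=\tfrac12\tau_i\cos\bigl(\pi(j-i)/(2L)\bigr)$ for $|j-i|\le L,$ $j\ge0.$ If \eqref{eq:half} fails, the maximum of $u_j/a_j$ exceeds one. Since $a_0=1,$ it is attained at some $j\ge1$ with $|j-i|<L,$ where
\[
\frac{\Delta a_j}{a_j}\ge\frac{\Delta u_j}{u_j}\ge-\frac{\pi^2}{4L^2}\ge-\frac{9\pi^2}{4y_i^2}.
\]
On the other hand, $\tau_j^2\ge\tau_i^2/2$ and $a_j^2<\tau_i^2/4,$ so \eqref{eq:string-tau} gives $\Delta a_j/a_j\le-\tau_i^2/2.$ Hence $(\tau_iy_i)^2\le9\pi^2/2<45,$ which contradicts $(\tau_iy_i)^2\ge125/2.$

The sequence $\tau_j-11/y_j-a_j$ is negative at $j=0.$ It is also negative when $y_j\le6b^{1/3},$ because then $\tau_jy_j<11.$ At a positive maximum we would thus have $\tau_jy_j>10$ and, by \eqref{eq:string-tau} and \eqref{eq:half},
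\[
-\frac{\tau_j}{y_j^2}-\frac{33}{y_j^3}\le\Delta a_j\le-2a_j(\tau_j+a_j)(\tau_j-a_j)\le-\frac{11\tau_j^2}{y_j}.
\]
This means that $11(\tau_jy_j)^2\le\tau_jy_j+33,$ which is false. The proof of \eqref{eq:barriers} is complete.

To prove \eqref{eq:gradient}, write $y=y_j,$ $\tau=\tau_j,$ and note that $\tau y\ge7.$ By \eqref{eq:barriers},
\begin{equation}
\label{eq:mean}
\frac{a_{j-L}-a_j}{L}\le\frac{\tau}{2y}+\frac{13}{Ly},\qquad 1\le L\le j.
\end{equation}
If $\tau\ge1/10,$ it suffices to take $L=1.$ Otherwise, take $L:=\lceil1/\tau\rceil,$ so that $L\le2/\tau\le y<j.$ For $j-L\le i\le j$ we then have $y\le y_i\le2y$ and $a_i\le\sqrt2\,\tau+2/y\le2\tau.$ It follows from \eqref{eq:string-tau} and \eqref{eq:barriers} that $|\Delta a_i|\le C\tau^2/y.$ Hence $a_{j-1}-a_j$ differs from the left-hand side of \eqref{eq:mean} by at most $CL\tau^2/y\le2C\tau/y,$ as required.
\end{proof}

\section{Spectral gaps of the limit operator}
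\label{sec:gaps}

Here we study the bottom of the spectrum of $H_b$ as $b\to\infty$ through the integers. The relevant scaling is
\[
\delta:=b^{-1/3},\qquad x_j:=\delta(j-2b),\qquad q_j:=a_j/\delta.
\]
By a theorem of Hastings and McLeod \cite{HM}, the problem
\begin{equation}
\label{eq:HM}
q''=xq+2q^3,\qquad q(x)\to0\quad(x\to+\infty),\qquad q(x)\sim\sqrt{-x/2}\quad(x\to-\infty)
\end{equation}
has a unique solution on $\reals,$ and this solution is positive. The convergence of $q_j$ to $q$ was discovered in \cite{PS} and is part of the Riemann--Hilbert analysis of \cite{BDJ}. In the form we need, it follows directly from the estimates above.

\begin{lemma}
\label{lem:scaling}
As $b\to\infty,$ one has $q_j=q(x_j)+o(1)$ and $(q_{j+1}-q_j)/\delta=q'(x_j)+o(1),$ uniformly for $x_j$ in bounded sets. Moreover, $q'\le0$ and
\begin{equation}
\label{eq:q-bounds}
\bigl|q(x)-\sqrt{-x/2}\,\bigr|\le11/|x|,\qquad |q'(x)|\le C|x|^{-1/2},\qquad x\le-6.
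\end{equation}
\end{lemma}

\begin{proof}
For $j<2b,$ one has
\begin{equation}
\label{eq:dictionary}
\tau_j/\delta=\sqrt{-x_j/2},\qquad \delta y_j=|x_j|,\qquad \tau_j/y_j=\delta^2(2|x_j|)^{-1/2}.
\end{equation}
By \eqref{eq:barriers} and the monotonicity of $a_j,$ the values $q_j$ are bounded on each half-line $x_j\ge-R,$ uniformly in $b.$ The equation \eqref{eq:string} takes the form
\[
\delta^{-2}\Delta q_j=\frac{x_jq_j+2q_j^3}{1-\delta^2q_j^2},
\]
so the second difference quotients, and hence the first, are locally bounded. By the Arzel\`{a}--Ascoli theorem, every sequence of values of $b$ tending to infinity has a subsequence along which $q_j$ converges locally uniformly, together with its first difference quotient, to a solution of the differential equation in \eqref{eq:HM}.

This solution is nonnegative and nonincreasing by Lemma \ref{lem:string}, and it satisfies \eqref{eq:q-bounds} by Lemma \ref{lem:barriers} and \eqref{eq:dictionary}. Its limit at $+\infty$ is zero, for otherwise its second derivative would tend to $+\infty.$ It therefore coincides with $q,$ whichever subsequence is chosen.
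\end{proof}

Consider the self-adjoint operators in $L^2(\reals)$ given by
\[
A_\pm:=-\frac{d^2}{dx^2}+V_\pm,\qquad V_\pm:=q^2+\frac x2\pm q'.
\]

\begin{lemma}
\label{lem:schrodinger}
The operator $A_-$ is nonnegative. The negative spectrum of $A_+$ consists of an infinite sequence of simple eigenvalues $e_1<e_2<\dots<0.$
\end{lemma}

\begin{proof}
By \eqref{eq:q-bounds}, one has $V_\pm\to0$ at $-\infty.$ On $\reals_+$ the function $q$ is convex and nonincreasing, so $q'$ is bounded there and $V_\pm\to+\infty$ at $+\infty.$ Thus the negative spectrum of either operator is discrete, and it is simple since the problem is one-dimensional.

Note that $q^2+x/2=q''/(2q).$ For real-valued $G\in C_c^\infty(\reals),$ integration by parts gives
\begin{equation}
\label{eq:factorisation}
\inner{A_\pm G}{G}=\frac12\int_\reals(G')^2+\frac12\int_\reals\Bigl(G'-\frac{q'}{q}G\Bigr)^2\pm\int_\reals q'G^2.
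\end{equation}
As $q'\le0,$ we obtain $A_-\ge0.$ Now take $G(x)=\chi(x/L),$ where $\chi\in C_c^\infty(-2,-1)$ is a fixed nonzero real-valued function and $L\to\infty.$ By \eqref{eq:q-bounds}, the first two integrals in \eqref{eq:factorisation} are $O(1/L),$ while
\[
\int_\reals q'G^2=-\int_\reals q\,(G^2)'=\int_{-2L}^{-L}\bigl(\sqrt{-x/2}\,\bigr)'G^2+O(1/L)=-c\sqrt L+O(1/L)
\]
for some $c>0.$ Hence the form of $A_+$ is negative on infinitely many functions with disjoint supports.
\end{proof}

\begin{theorem}
\label{thm:gaps}
For each fixed $r\in\nats,$ as $b\to\infty$ through the integers,
\begin{equation}
\label{eq:pairs}
E_{2r-1}(b)=b+2b^{1/3}\bigl(e_r+o(1)\bigr),\qquad E_{2r}(b)=b+2b^{1/3}\bigl(e_r+o(1)\bigr).
\end{equation}
In particular, $E_{k+1}(b)-E_k(b)\to\infty$ for every even $k.$
\end{theorem}

\begin{proof}
Consider the operator
\[
T_b:=\frac\delta2(H_b-b)=\frac\delta2(N-2b)+\frac{(2\sin\theta)^2}{4\delta^2}.
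\]
By Lemma \ref{lem:basis}, it is the orthogonal sum of four real Jacobi matrices. Two of them, labelled ``$+$'', act on the closed spans of the functions $C_j$ with $j$ even and with $j$ odd. The other two, labelled ``$-$'', act on the corresponding spans of the functions $S_j.$

For $g=\sum g_jC_j,$ the coefficient of $S_{j+1}$ in $2\sin\theta\,g$ is $\alpha_jg_j-\beta_{j+1}g_{j+2}.$ For $g=\sum g_jS_j,$ the coefficient of $C_{j+1}$ is $\alpha_{j+1}g_{j+2}-\beta_jg_j.$ Using the identity
\[
(\alpha X-\beta Y)^2=\alpha\beta(X-Y)^2+(\alpha-\beta)(\alpha X^2-\beta Y^2),
\]
we obtain, for real $g_j$ and in each of the four subspaces,
\begin{equation}
\label{eq:discrete-form}
\inner{T_bg}{g}=\sum_jp_j^\pm\Bigl(\frac{g_{j+2}-g_j}{2\delta}\Bigr)^2+\sum_jV_j^\pm g_j^2.
\end{equation}
Here $p_j^+:=\alpha_j\beta_{j+1}$ and $p_j^-:=\alpha_{j+1}\beta_j$ are nonnegative, and
\begin{align*}
V_j^+&:=\frac{x_j}2+\frac{\alpha_j(\alpha_j-\beta_{j+1})-\beta_{j-1}(\alpha_{j-2}-\beta_{j-1})}{4\delta^2},\\[0.3em]
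V_j^-&:=\frac{x_j}2+\frac{\alpha_{j-1}(\alpha_{j-1}-\beta_{j-2})-\beta_j(\alpha_{j+1}-\beta_j)}{4\delta^2}.
\end{align*}
These formulae remain valid at the lowest index of each matrix, because $\beta_j=0$ for $j\le0.$

Suppose first that $x_j$ stays in a bounded set. By Lemma \ref{lem:scaling}, for fixed $i$ we have
\[
\alpha_{j+i}=1+a_j+\bigl(i+\tfrac12\bigr)\delta^2q'(x_j)+o(\delta^2),\qquad
\beta_{j+i}=1-a_j-\bigl(i+\tfrac12\bigr)\delta^2q'(x_j)+o(\delta^2),
\]
where $a_j=\delta q(x_j)+o(\delta).$ Substitution yields
\begin{equation}
\label{eq:local}
p_j^\pm=1+o(1),\qquad V_j^\pm=V_\pm(x_j)+o(1),
\end{equation}
locally uniformly.

For general $j,$ let $d_j:=a_{j-2}-a_{j+2}.$ Each $\alpha$ in the definition of $V_j^\pm$ lies within $d_j$ of $1+a_j,$ and each $\beta$ lies within $d_j$ of $1-a_j.$ Therefore
\[
\bigl|V_j^\pm-x_j/2-q_j^2\bigr|\le Cd_j/\delta^2.
\]
If $x_j\le-6,$ then Lemma \ref{lem:barriers} and \eqref{eq:dictionary} bound both $|x_j/2+q_j^2|$ and $d_j/\delta^2$ by $C|x_j|^{-1/2}.$ For $j\ge2b$ the sequence $a_j$ is convex and nonincreasing, so Lemma \ref{lem:scaling}, applied at $x=0,$ gives $d_j\le C\delta^2.$ Thus, for large $b,$
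\begin{equation}
\label{eq:tails}
V_j^\pm\ge-C|x_j|^{-1/2}\quad(x_j\le-6),\qquad\qquad V_j^\pm\ge x_j/2-C\quad(x_j\ge0).
\end{equation}

Fix one of the four matrices, and denote its $r$-th eigenvalue by $\omega_r(b).$ We identify a sequence $g$ with the piecewise linear function taking the values $g_j/\sqrt{2\delta}$ at the points $x_j,$ which are spaced $2\delta$ apart. Sampling functions in $C_c^\infty(\reals)$ and using \eqref{eq:discrete-form} and \eqref{eq:local}, we obtain $\limsup\omega_r(b)\le e_r$ for the matrices labelled ``$+$''.

For the lower bounds, suppose that $\omega_r(b)\le\omega<0$ along a sequence $b\to\infty.$ By \eqref{eq:local} and \eqref{eq:tails}, the numbers $V_j^\pm$ are uniformly bounded below. Hence the first $r$ real orthonormal eigenvectors are bounded in $H^1$ on every bounded interval. Along a subsequence, they converge weakly in $H^1_{\rm loc}(\reals)$ and locally uniformly to functions $G_1,\dots,G_r.$ Let $G=\sum c_iG_i,$ where $c$ is a unit vector in $\reals^r.$ Then $\norm{G}_{L^2(\reals)}\le1.$ Given $\eta>0,$ the bounds \eqref{eq:tails} show that for all large $R$ the terms of \eqref{eq:discrete-form} with $|x_j|>R$ contribute at least $-\eta$ on unit vectors. By \eqref{eq:local} and weak lower semicontinuity,
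\[
\int_{-R}^R\bigl((G')^2+V_\pm G^2\bigr)\le\omega+\eta.
\]
Letting $R\to\infty$ and then $\eta\to0,$ we see that $G$ belongs to the form domain of $A_\pm,$ and that
\[
\int_\reals\bigl((G')^2+V_\pm G^2\bigr)\le\omega\le\omega\norm{G}_{L^2(\reals)}^2.
\]
In particular, $G\ne0,$ so $G_1,\dots,G_r$ are linearly independent. For the sign ``$-$'' this contradicts Lemma \ref{lem:schrodinger}, and for the sign ``$+$'' it implies $e_r\le\omega.$

We have shown that $\omega_r(b)\to e_r$ for every $r$ for both matrices labelled ``$+$'', while $\liminf\omega_1(b)\ge0$ for both matrices labelled ``$-$''. As $e_1<e_2<\dots<0,$ this gives \eqref{eq:pairs} and the last assertion.
\end{proof}

\section{Application: failure of the generalised Payne inequality at even indices}
\label{sec:application}

By Theorem \ref{thm:limit} and \eqref{eq:bessel}, raising the order by one moves each low eigenvalue by one unit on the scale of $H_b.$ By Theorem \ref{thm:gaps}, the gaps that follow the even indices can be made arbitrarily wide on that scale. These two facts give our main result.

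\begin{theorem}
\label{thm:main}
For all $K,P\in\nats$ there exist $b>0$ and $m_0\in\nats$ with the following property. For every $m\ge m_0,$ the ellipse
\[
\Omega=\Bigl\{x\in\reals^2:\ \Bigl(1-\frac{2b}m\Bigr)x_1^2+\Bigl(1+\frac{2b}m\Bigr)x_2^2<1\Bigr\}
\]
satisfies
\[
\lambda_k^{(m+p,t)}(\Omega)<\lambda_{k+1}^{(m,t)}(\Omega)
\]
for all even $k\le K$ and all $p,t\in\{1,\dots,P\}.$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:gaps}, we can fix $b$ such that $E_{k+1}(b)-E_k(b)>2P$ for all even $k\le K.$ For a fixed integer $l,$ apply Theorem \ref{thm:limit} with $n=m+l-1$ and $\varepsilon_n=2b/m.$ In view of \eqref{eq:bessel}, it gives, for each fixed $i,$
\[
\lambda_i^{(m+l)}(\Omega)=j_{m-1,1}^2+2m\bigl(l+E_i(b)\bigr)+o(m),\qquad m\to\infty.
\]
Taking $l=\pm P,$ we find $m_0>\max\{2b,P\}$ such that $\lambda_k^{(m+P)}(\Omega)<\lambda_{k+1}^{(m-P)}(\Omega)$ for all $m\ge m_0$ and all even $k\le K.$ Lemma \ref{lem:comparison} now yields
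\[
\lambda_k^{(m+p,t)}\le\bigl(\lambda_k^{(m+p)}\bigr)^t\le\bigl(\lambda_k^{(m+P)}\bigr)^t
<\bigl(\lambda_{k+1}^{(m-P)}\bigr)^t\le\bigl(\lambda_{k+1}^{(m-t+1)}\bigr)^t\le\lambda_{k+1}^{(m,t)}.\qedhere
\]
\end{proof}

Together with Proposition \ref{prop:odd}, this determines the indices at which the conjecture is valid in the plane.

\begin{corollary}
\label{cor:main}
Let $k,t\in\nats.$ The inequality $\lambda_{k+1}^{(m,t)}(\Omega)\le\lambda_k^{(m+1,t)}(\Omega)$ holds for all $m\ge t$ and all bounded domains $\Omega\subset\reals^2$ if and only if $k$ is odd. If $k$ is even, then for every sufficiently large $m$ it fails on an ellipse.
\end{corollary}

\begin{remark}
The proof gives no explicit value of $m_0,$ and we make no claim about dimensions three and higher. As for Payne's original inequality \eqref{eq:payne}, Theorem \ref{thm:main} shows that the even indices cannot be reached by an argument that applies equally to all orders, as that of Proposition \ref{prop:odd} does. This is so already for $k=2,$ and for convex domains arbitrarily close to a disc.
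\end{remark}

\begin{thebibliography}{99}

\bibitem{AGMST} M. S. Ashbaugh, F. Gesztesy, M. Mitrea, R. Shterenberg, G. Teschl, The Krein--von Neumann extension and its connection to an abstract buckling problem. {\it Math. Nachr.,} 283(2):165--179, 2010.

\bibitem{BDJ} J. Baik, P. Deift, K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations. {\it J. Amer. Math. Soc.,} 12(4):1119--1178, 1999.

\bibitem{BF} D. Buoso, P. Freitas, Sharp inequalities and asymptotics for polyharmonic eigenvalues. arXiv:2506.12791, 2025.

\bibitem{BL} D. Buoso, V. Lotoreichik, A note on the failure of Payne's inequality on manifolds with boundary. arXiv:2610.20097, 2026.

\bibitem{BLPS} D. Buoso, P. Luzzini, L. Provenzano, J. Stubbe, On the spectral asymptotics for the buckling problem. {\it J. Math. Phys.,} 62:121501, 2021.

\bibitem{Friedlander} L. Friedlander, Remarks on the membrane and buckling eigenvalues for planar domains. {\it Mosc. Math. J.,} 4(2):369--375, 2004.

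\bibitem{GW} D. J. Gross, E. Witten, Possible third-order phase transition in the large-$N$ lattice gauge theory. {\it Phys. Rev. D,} 21(2):446--453, 1980.

\bibitem{HM} S. P. Hastings, J. B. McLeod, A boundary value problem associated with the second Painlev\'{e} transcendent and the Korteweg--de Vries equation. {\it Arch. Rational Mech. Anal.,} 73(1):31--51, 1980.

\bibitem{Hormander} L. H\"{o}rmander, {\it The Analysis of Linear Partial Differential Operators I.} Second edition, Springer, Berlin, 1990.

\bibitem{LP} M. Levitin, I. Polterovich, manuscript on Payne's inequality at odd indices, as reported in \cite[Section 1]{BL}.

\bibitem{DLMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark (eds.), {\it NIST Handbook of Mathematical Functions.} Cambridge University Press, 2010.

\bibitem{Payne} L. E. Payne, Inequalities for eigenvalues of membranes and plates. {\it J. Rational Mech. Anal.,} 4:517--529, 1955.

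\bibitem{PS} V. Periwal, D. Shevitz, Unitary-matrix models as exactly solvable string theories. {\it Phys. Rev. Lett.,} 64(12):1326--1329, 1990.

\bibitem{Simon} B. Simon, {\it Orthogonal Polynomials on the Unit Circle. Part 1: Classical Theory.} American Mathematical Society, Providence, RI, 2005.

\end{thebibliography}
\end{document}
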